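# Invariant subspaces and spectral structure of conditionally positive definite operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded Hilbert space operator $T$ is conditionally positive definite (CPD) if every sequence $\{\|T^nh\|^2\}_{n=0}^\infty$ is conditionally positive definite. We prove that every CPD operator on a space of dimension greater than one has a nontrivial invariant subspace, which extends S. Brown's theorem on subnormal operators. We show that CPD operators are subscalar. We also extend Thomson's theorem: a cyclic CPD operator is upper triangular, with a decomposable operator and multiplication by $z$ on a space of holomorphic functions as its diagonal entries. These results hold for all operators whose orbits become positive definite after applying one nonzero hereditary polynomial, and for the polynomial roots of such operators. The invariant subspace theorem has a local form, in which one spectral point of subnormal type suffices. As an application, we answer a question of Jabłoński, Jung and Stochel on quasinilpotent perturbations of the identity.

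## 1. Introduction

### 1.1. Motivation

Let $\mathcal H$ be a nonzero complex Hilbert space and let $\boldsymbol B(\mathcal H)$ be the algebra of its bounded operators. A real sequence $\{\gamma_n\}_{n=0}^\infty$ is *positive definite* (PD) if $\sum_{i,j}\gamma_{i+j}\lambda_i\bar\lambda_j\geqslant0$ for all finite systems of complex numbers $\lambda_i$. It is *conditionally positive definite* (CPD) if this inequality holds whenever $\sum_i\lambda_i=0$. By Lambert's theorem ([15]; see [12, Theorem 1.1.1]), $T\in\boldsymbol B(\mathcal H)$ is subnormal if and only if $\{\|T^nh\|^2\}_{n=0}^\infty$ is PD for every $h\in\mathcal H$.

Jabłoński, Jung and Stochel [12] call $T$ *CPD* if all these sequences are CPD. This class contains subnormal operators, $2$- and $3$-isometries and complete hypercontractions of order $2$. They obtained integral and dilation representations of $T^{*n}T^n$ and used them to decide when a CPD operator is subnormal. Later work has treated weighted shifts [10], similarity to subnormal operators [13] and roots [11].

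The representations of [12] do not distinguish $T$ from $VT$ when $V$ is an isometry commuting with $T$. They therefore leave the spectral structure of $T$ largely undetermined. For subnormal operators this structure is governed by the normal extension, Brown's invariant subspace theorem [5] and Thomson's description of cyclic operators [21]. This suggests the following question.

**Problem 1.1.1.** *Do these three results have counterparts for all CPD operators?*

The answer is affirmative. The terms used below are explained in Subsection 1.4.

**Theorem 1.1.2.** *Let $T\in\boldsymbol B(\mathcal H)$ be CPD. Then:*

(i) *$T$ is similar to a part of a generalized scalar Hilbert space operator whose spectrum is contained in $\sigma(T)$,*

(ii) *if $\dim\mathcal H>1$, then $T$ has a nontrivial invariant subspace,*

(iii) *if $T$ is cyclic, $\Omega=\sigma(T)\setminus\sigma_{\rm ap}(T)$ and $\mathcal H_0=\bigcap_{\lambda\in\Omega}(T-\lambda)\mathcal H$, then*
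$$T=\begin{bmatrix}T_0&*\\0&T_1\end{bmatrix}\quad\text{on }\mathcal H_0\oplus\mathcal H_0^\perp,$$
*where $T_0$ is decomposable and has a spectral function off the unit circle, and $T_1$ is unitarily equivalent to multiplication by $z$ on a Hilbert space of holomorphic functions on $\Omega$.*

*Moreover, a cyclic CPD operator is decomposable if and only if $\sigma(T)=\sigma_{\rm ap}(T)$, and it has a nontrivial hyperinvariant subspace unless it is scalar.*

We prove this for a much larger class, in which any real algebraic curve may replace the unit circle. We also obtain a local version of Brown's theorem, which assumes no positivity of the orbits.

**Theorem 1.1.3.** *Let $T\in\boldsymbol B(\mathcal H)$, where $\dim\mathcal H>1$. Suppose that $XT=NX$, where $N\in\boldsymbol B(\mathcal K)$ is normal and $X\in\boldsymbol B(\mathcal H,\mathcal K)$, and that*
$$\|(T-\lambda)h\|+\|Xh\|\geqslant c\|h\|,\qquad h\in\mathcal H,$$
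*for some $\lambda\in\sigma(T)$ and $c>0$. Then $T$ has a nontrivial invariant subspace. Moreover, if $T$ is cyclic and not scalar, then it has a nontrivial hyperinvariant subspace.*

Brown's theorem is the case of an isometric $X$. Among its earlier extensions, those of Brown [6] and of Eschmeier and Prunaru [8] cover operators with Bishop's property $(\beta)$ and thick spectrum. No condition on the spectrum appears in Theorem 1.1.2. Recently, Guo, Jiang, Wang and Zhu [9] found invariant subspaces for trace class perturbations of subnormal operators. Ji, Jiang and Wang [14] did so whenever $f(T)$ is such a perturbation for a nonconstant holomorphic function $f$. Those results do not cover the CPD class (Example 1.2.1). Conversely, we do not treat trace class perturbations.

### 1.2. Intuition

The first example shows how far a CPD operator can be from a subnormal one.

**Example 1.2.1.** Let $V$ be the bilateral shift and let $T=\big[\begin{smallmatrix}V&V\\0&V\end{smallmatrix}\big]$. Since $\|T^n(h_1\oplus h_2)\|^2=\|h_1+nh_2\|^2+\|h_2\|^2$, the operator $T$ is CPD. Let $f$ be holomorphic near the unit circle $\mathbb T$, with $f'(\zeta)\ne0$ for some $\zeta\in\mathbb T$. Choose orthonormal vectors $u_n$ with $(V-\zeta)u_n\to0$, and put $x_n=0\oplus u_n$. Then
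$$\|(f(T)-f(\zeta))^2x_n\|\to0,\qquad\|(f(T)-f(\zeta))x_n\|\to|f'(\zeta)|.$$
A hyponormal operator $A$ satisfies $\|(A-\mu)x\|^2\leqslant\|(A-\mu)^2x\|\|x\|$. Hence $f(T)$ is not similar to a compact perturbation of a hyponormal operator. ◇

The second example shows that the unit circle must be excluded in Theorem 1.1.2(iii).

**Example 1.2.2.** Let $T$ be multiplication by $e^{it}$ on the Sobolev space $W^{1,2}(0,\pi)$. Then $\|T^nf\|^2=\int_0^\pi(|f|^2+|f'+inf|^2)\,dt$, so $T$ is CPD. It is cyclic and its spectrum is a semicircle, so $\Omega=\emptyset$ and $T_0=T$. An operator commuting with $T$ is multiplication by a continuous function. Thus no nontrivial idempotent commutes with $T$. ◇

### 1.3. Ideas and concise description

In Section 2 we intertwine a CPD operator with a normal one, $XT=NX$, in such a way that
$$G(z)=(T-z)^*(T-z)+X^*X$$
is invertible off the unit circle. Formally,
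$$G(z)^{-1}\big[(T-z)^*+X^*(N-z)^{-1}X\big]\tag{1.3.1}$$
is a left inverse of $T-z$, even on $\sigma(T)$. In Section 3 we interpret (1.3.1) as a distribution and continue it across the circle. This gives the scalar extension.

The failure of (1.3.1) to be a right inverse is measured by scalar functions that are locally Cauchy transforms of measures. In Section 4 we show that almost every point at which one of them is nonzero is an analytic bounded point evaluation. On the subspace killed by all these evaluations, (1.3.1) is therefore a two-sided inverse, and it produces spectral subspaces. Invariant subspaces and further consequences are obtained in Section 5.

Several ideas come from earlier work. Writing $(N-z)^{-1}$ as the $\bar\partial$-derivative of a bounded function, and using Sobolev spaces for scalar extensions, goes back to Putinar [20]. Lemma 4.1.2 is a local form of Thomson's argument [21], in the version based on Tolsa's theorem that is due to Brennan [4] and to Aleman, Richter and Sundberg [2]. The word "definitizable" and the notion of a spectral function with a critical set are borrowed from the theory of Krein spaces [16], [19].

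### 1.4. Notation and terminology

Subspaces are closed, and a *part* of an operator is its restriction to an invariant subspace. We write $\sigma_{\rm ap}(T)$ for the approximate point spectrum, $D(a,r)$ for an open disc, $dA$ for area measure and $\bar\partial$ for $\partial/\partial\bar z$. An intersection of an empty family of subspaces is $\mathcal H$. The letter $C$ denotes constants that may vary from line to line.

The Cauchy transform of a compactly supported complex measure $\mu$ is $\mathcal C\mu(z)=\int(w-z)^{-1}d\mu(w)$. It converges absolutely almost everywhere, and
$$\bar\partial\,\mathcal C\mu=-\pi\mu,\qquad\|\mathcal C\mu\|_{L^1(D(a,r))}\leqslant2\pi r\|\mu\|.\tag{1.4.1}$$
For an open set $U\subseteq\mathbb C$, let $\mathscr C(U)$ be the space of all $f\in L^1_{\rm loc}(U)$ such that $\bar\partial f$ is locally a complex measure. It is closed under multiplication by smooth functions. If $f\in\mathscr C(U)$ and $\varphi\in C_c^\infty(U)$, then $\varphi f=\mathcal C\nu$ a.e., where $\nu=-\pi^{-1}\bar\partial(\varphi f)$.

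An operator is *generalized scalar* if it is the image of $z$ under a continuous unital homomorphism defined on $C^\infty(\mathbb C)$. It is *subscalar* if it is similar to a part of such an operator. We say that $T$ is *decomposable* if every open cover $\{V_1,V_2\}$ of $\mathbb C$ admits invariant subspaces $\mathcal M_j$ with $\mathcal H=\mathcal M_1+\mathcal M_2$ and $\sigma(T|_{\mathcal M_j})\subseteq V_j$. It has *property $(\delta)$* if, for every such cover, each vector is a sum $h_1+h_2$ in which $h_j=(T-\lambda)f_j(\lambda)$ for a holomorphic function $f_j:\mathbb C\setminus\overline{V_j}\to\mathcal H$. We use the following standard facts [17].

(L1) Subscalar operators and their parts have Bishop's property $(\beta)$.

(L2) An operator with properties $(\beta)$ and $(\delta)$ is decomposable [17, Theorem 1.2.29].

(L3) A decomposable operator $T$ satisfies $\sigma(T)=\sigma_{\rm ap}(T)$. If $\sigma(T)$ is not a singleton, then $T$ has a nontrivial hyperinvariant subspace.

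**Definition 1.4.1.** A *spectral function* of $T$ on an open set $U$ assigns an idempotent $P(\varDelta)$ commuting with $T$ to each Borel set $\varDelta$ with compact closure in $U$, so that:

(a) $P(\varDelta\cap\varDelta')=P(\varDelta)P(\varDelta')$, and $P$ is strongly countably additive on the Borel subsets of each compact subset of $U$,

(b) the part of $T$ on the range of $P(\varDelta)$ is similar to a normal operator with spectrum in $\overline\varDelta$,

(c) the spectrum of the part of $T$ on $\ker P(\varDelta)$ does not meet the interior of $\varDelta$.

## 2. Definitizable operators

### 2.1. Passing to a normal operator

In this subsection we turn a condition on orbits into an estimate for $T-z$. For a polynomial $q(z)=\sum q_{ij}z^i\bar z^j$, put $q\langle T\rangle=\sum q_{ij}T^{*j}T^i$.

**Definition 2.1.1.** An operator $T$ is *definitizable* by a nonzero polynomial $q$ in $z,\bar z$ if $\{\langle q\langle T\rangle T^nh,T^nh\rangle\}_{n=0}^\infty$ is PD for every $h\in\mathcal H$.

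**Definition 2.1.2.** A *normal pair* for $T$ consists of a normal operator $N\in\boldsymbol B(\mathcal K)$ and an operator $X\in\boldsymbol B(\mathcal H,\mathcal K)$ with $XT=NX$. Given such a pair, we let $E$ be the spectral measure of $N$ and put
$$G(z)=(T-z)^*(T-z)+X^*X,\qquad U=\{z\in\mathbb C:G(z)\text{ is invertible}\}.$$
The set $U$ is open and contains $\mathbb C\setminus\sigma(T)$. Its elements are the *points of subnormal type*. We call $T$ *generically subnormal* if there are a normal pair and a nonzero polynomial $q$ in $z,\bar z$ such that, for every $\rho>0$,
$$|q(z)|\,\|h\|\leqslant C_\rho\big(\|(T-z)h\|+\|Xh\|\big),\qquad|z|\leqslant\rho,\ h\in\mathcal H.\tag{2.1.1}$$
In this case $U\supseteq\{q\ne0\}$.

Generic subnormality is clearly preserved by similarity, by nonzero scalar multiples and by passing to parts.

**Proposition 2.1.3.** *If $T$ is definitizable by $q$, then $T$ is generically subnormal with the same $q$.*

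*Proof.* Put $B=q\langle T\rangle$ and $\gamma_n=\langle BT^nh,T^nh\rangle$. Since $\gamma_0\geqslant0$ for every $h$, we have $B\geqslant0$. The hypothesis applied to $T^nh$ gives $\gamma_{n+1}^2\leqslant\gamma_n\gamma_{n+2}$. Hence, if $\gamma_1>0$, then $\gamma_0>0$ and
$$\gamma_0(\gamma_1/\gamma_0)^n\leqslant\gamma_n\leqslant\|B\|\|T\|^{2n}\|h\|^2,\qquad n\geqslant0.$$
Thus $\gamma_1\leqslant\|T\|^2\gamma_0$ in all cases. Consequently, $SB^{1/2}h=B^{1/2}Th$ defines a bounded operator $S$ on the closure of the range of $B^{1/2}$. The sequence $\{\|S^nf\|^2\}$ is PD for a dense set of vectors $f$, hence for all $f$. By Lambert's theorem, $S$ has a normal extension $N\in\boldsymbol B(\mathcal K)$. Let $X$ be $B^{1/2}$ regarded as a map into $\mathcal K$. Then $XT=NX$ and $X^*X=B$.

For $|z|\leqslant\rho$ and fixed $i$ we have $\|T^ih-z^ih\|\leqslant C\|(T-z)h\|$. Therefore
$$\big|\,\|Xh\|^2-q(z)\|h\|^2\big|=\Big|\sum q_{ij}\big(\langle T^ih,T^jh\rangle-z^i\bar z^j\|h\|^2\big)\Big|\leqslant C\|(T-z)h\|\|h\|.$$
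Since $\|Xh\|^2\leqslant\|X\|\|Xh\|\|h\|$, this implies (2.1.1). ∎

### 2.2. Examples and roots

**Example 2.2.1.** (a) CPD operators are definitizable by $q=(1-z\bar z)^2$; see [12, Proposition 3.1.4]. Indeed, the sequence in Definition 2.1.1 is then the second difference of $\{\|T^nh\|^2\}$. Testing conditional positive definiteness on the coefficients of the polynomials divisible by $x-1$ shows that it is PD.

(b) Completely hyperexpansive operators [3] are definitizable by $z\bar z-1$, and complete hypercontractions of order $m$ [7] by $(1-z\bar z)^m$.

(c) Every solution of a nontrivial equation $q\langle T\rangle=0$ is definitizable. This includes $m$-isometries [1] and $m$-symmetric operators.

(d) If $V$ is an isometry and $S$ is subnormal, then every part of $\big[\begin{smallmatrix}V&*\\0&S\end{smallmatrix}\big]$ is generically subnormal. Take $q=1-z\bar z$ and let $X$ be the projection onto the second coordinate. ◇

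**Proposition 2.2.2.** *If $p(T)$ is generically subnormal for a nonconstant polynomial $p\in\mathbb C[z]$, then so is $T$.*

*Proof.* We may assume that $p$ is monic of degree $d$. Let $N,X,q$ be as in Definition 2.1.2 for $p(T)$. Choose bounded Borel functions $\omega_1,\dots,\omega_d$ on $\sigma(N)$ such that $p(z)-w=\prod_j(z-\omega_j(w))$, and put $N_j=\omega_j(N)$. Write
$$\frac{p(z)-p(\omega)}{z-\omega}=\sum_{a,b}c_{ab}\,\omega^az^b,\qquad X_j=\sum_{a,b}c_{ab}N_j^aXT^b.$$
Then $X_jT-N_jX_j=Xp(T)-p(N_j)X=0$. The identity $\sum_j\prod_{i\ne j}(z-\omega_i(w))=p'(z)$ gives $\sum_jX_j=Xp'(T)$. Hence, for $z$ in a bounded set,
$$|p'(z)|\|Xh\|\leqslant\sum_j\|X_jh\|+C\|(T-z)h\|,\qquad|q(p(z))|\|h\|\leqslant C\big(\|(T-z)h\|+\|Xh\|\big).$$
So $T$ satisfies (2.1.1) with the normal operator $\bigoplus_jN_j$, the map $h\mapsto\bigoplus_jX_jh$ and the polynomial $p'(z)q(p(z))$. ∎

## 3. A distributional resolvent

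Throughout Sections 3 and 4, $T$ comes with a fixed normal pair, and $E,G,U$ are as in Definition 2.1.2. Generic subnormality is assumed only where stated.

### 3.1. Construction

We first give a meaning to (1.3.1). Put $\theta(w)=\bar w/w$ for $w\neq0$, $\theta(0)=1$, and $\Theta(z)=\theta(N-z)$. The operators $\Theta(z)$ are unitary, and $z\mapsto\Theta(z)f$ is continuous outside a countable set for each $f\in\mathcal K$. We have
$$\Theta(z)X(T-z)=(N-z)^*X,\qquad\int\bar\partial\psi(z)\,\theta(w-z)\,dA(z)=\int\frac{\psi(z)}{w-z}\,dA(z)\tag{3.1.1}$$
for $\psi\in C_c^1(\mathbb C)$. For $\varphi\in C_c^1(U)$, define the strong integral
$$\mathcal R(\varphi)=\int\Big[\varphi\,G^{-1}(T-z)^*+\bar\partial(\varphi G^{-1})\,X^*\Theta(z)X\Big]dA(z).$$
If $\varphi$ is supported in $D(0,\rho)$, then
$$\|\mathcal R(\varphi)\|\leqslant C_\rho\|\varphi G^{-1}\|_{C^1}.\tag{3.1.2}$$

**Lemma 3.1.1.** *The following assertions hold for $\varphi\in C^1_c(U)$:*

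(i) *$\mathcal R(\varphi)T=\mathcal R(z\varphi)+\big(\int\varphi\,dA\big)I$,*

(ii) *if $\operatorname{supp}\varphi\cap\sigma(T)=\emptyset$, then $\mathcal R(\varphi)=\int\varphi(z)(T-z)^{-1}dA$,*

(iii) *$\langle\mathcal R(\varphi)h,y\rangle=\int\varphi\,r_{h,y}\,dA$ for $h,y\in\mathcal H$, where $r_{h,y}\in\mathscr C(U)$ does not depend on $\varphi$ and $\|r_{h,y}\|_{L^1(F)}\leqslant C_F\|h\|\|y\|$ for every compact $F\subseteq U$.*

*Proof.* (i) By (3.1.1),
$$\mathcal R(\varphi)T-\mathcal R(z\varphi)=\int\Big[\varphi G^{-1}(T-z)^*(T-z)+\bar\partial(\varphi G^{-1})X^*(N-z)^*X\Big]dA.$$
Integration by parts turns the second term into $\varphi G^{-1}X^*X$. The integrand is then $\varphi I$.

(ii) Off $\sigma(T)$ we have $\Theta(z)X=(N-z)^*X(T-z)^{-1}$. Since $(T-z)^{-1}$ is holomorphic there, the same integration by parts gives (ii).

(iii) The assertion is local, and the first term in the definition of $\mathcal R$ contributes a smooth function. Fix $a\in U$. By the Neumann series, there is $r>0$ such that
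$$G(z)^{-1}=\sum_{i,j\geqslant0}m_{ij}(z)G_{ij}\ \text{ on }D(a,2r),\qquad\sum_{i,j}(2r)^{i+j}\|G_{ij}\|<\infty,$$
where $m_{ij}(z)=(z-a)^i(\bar z-\bar a)^j$. The measures $\mu_{ij}=\langle E(\cdot)Xh,XG_{ij}^*y\rangle$ satisfy $\|\mu_{ij}\|\leqslant\|X\|^2\|G_{ij}\|\|h\|\|y\|$. For $\varphi\in C^1_c(D(a,r))$, Fubini's theorem and (3.1.1) show that the second term contributes
$$\int\varphi\sum_{i,j}m_{ij}\,\mathcal C\mu_{ij}\,dA.$$
By (1.4.1), the series converges in $L^1(D(a,r))$ and its sum has norm at most $C\|h\|\|y\|$. The series of derivatives $\sum\big((\bar\partial m_{ij})\mathcal C\mu_{ij}-\pi m_{ij}\mu_{ij}\big)$ converges in total variation on $D(a,r)$. This proves (iii). ∎

A genuine resolvent would also be a right inverse of $T-z$ and would be carried by $X$ to $(N-z)^{-1}$. We measure the failure of these properties by the maps
$$h\mapsto r_{h,T^*y}-z\,r_{h,y}-\langle h,y\rangle,\qquad h\mapsto r_{h,X^*g}-\mathcal C\langle E(\cdot)Xh,g\rangle,\tag{3.1.3}$$
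where $y\in\mathcal H$ and $g\in\mathcal K$. Each of these maps is called a *defect*.

**Lemma 3.1.2.** *Every defect $\eta$ is a continuous linear map from $\mathcal H$ to $L^1_{\rm loc}(U)$ with values in $\mathscr C(U)$. Moreover, $\eta(Th)=z\,\eta(h)$, and $\eta(h)=0$ a.e. off $\sigma(T)$.*

*Proof.* The first statement follows from Lemma 3.1.1(iii) and (1.4.1). Lemma 3.1.1(i) gives $r_{Th,y}=zr_{h,y}+\langle h,y\rangle$. Together with $\mathcal C(w\mu)=z\,\mathcal C\mu+\mu(\mathbb C)$, this yields $\eta(Th)=z\eta(h)$ for both kinds of defect.

Off $\sigma(T)$ we have $r_{h,y}(z)=\langle(T-z)^{-1}h,y\rangle$, so defects of the first kind vanish there. For $z\notin\sigma(T)$ we also have $Xh=(N-z)X(T-z)^{-1}h$, and hence $E(\{z\})X=0$. It follows that $\mathcal C\langle E(\cdot)Xh,g\rangle(z)=\langle X(T-z)^{-1}h,g\rangle$. So defects of the second kind vanish there as well. ∎

### 3.2. A scalar extension

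We now continue $\mathcal R$ across the zero set of $q$. This requires division by a polynomial in a way that commutes with multiplication by $z$.

**Lemma 3.2.1.** *Let $Q$ be a nonzero polynomial in $z,\bar z$. There is a linear differential operator $\mathcal D$ with $C^1$ coefficients that commutes with multiplication by holomorphic functions and satisfies*
$$\int Q\,\mathcal D\varphi\,dA=\int\varphi\,dA,\qquad\varphi\in C_c^\infty(\mathbb C).$$

*Proof.* Let $d$ be the degree of $Q$ in $\bar z$. Then $u=\bar\partial^dQ$ is a nonzero polynomial in $z$, say of degree $\ell$. Put $n=d+3$ and $b=\bar u^n/u$, with $b=0$ at the zeros of $u$. The function $\bar\zeta^n/\zeta$ is smooth off $0$ and homogeneous of degree $d+2$, so $b\in C^{d+1}(\mathbb C)$. Further, $c=\bar\partial^{n\ell}\bar u^n$ is a nonzero constant. Set
$$\mathcal D\varphi=(-1)^{d+n\ell}c^{-1}\,\bar\partial^d\big(b\,\bar\partial^{n\ell}\varphi\big).$$
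Integration by parts gives $\int Q\mathcal D\varphi\,dA=(-1)^{n\ell}c^{-1}\int\bar u^n\,\bar\partial^{n\ell}\varphi\,dA=\int\varphi\,dA$. ∎

**Theorem 3.2.2.** *Let $T$ be generically subnormal. There is a $\boldsymbol B(\mathcal H)$-valued distribution $\Psi$ of finite order $m$, supported in $\sigma(T)$, such that*
$$\Psi(1)=I,\qquad\Psi(z\varphi)=\Psi(\varphi)T,\quad\varphi\in C^\infty(\mathbb C).\tag{3.2.1}$$
*Moreover:*

(i) *$T$ is similar to a part of multiplication by $z$ on the Hilbert space $\mathcal W$ of all distributions in the Sobolev space $H^{-m-2}(\mathbb C;\mathcal H)$ that are supported in $\sigma(T)$; in particular, $T$ is subscalar,*

(ii) *if $\sigma(T)=\{\lambda\}$, then $T-\lambda$ is nilpotent.*

*Proof.* Put $Q=|q|^6$. Choose a smooth function $\kappa:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, and let $\kappa_\varepsilon=\kappa(|q|^2/\varepsilon^2)$. On bounded subsets of $\{q\ne0\}$, (2.1.1) and differentiation give
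$$\|G^{-1}\|\leqslant C|q|^{-2},\quad\|\nabla G^{-1}\|\leqslant C|q|^{-4},\quad|\nabla Q|\leqslant C|q|^5,\quad|\nabla\kappa_\varepsilon|\leqslant C|q|^{-1},$$
with $C$ independent of $\varepsilon$. For $\varepsilon'<\varepsilon<1$, the function $(\kappa_{\varepsilon'}-\kappa_\varepsilon)QG^{-1}$ vanishes outside $\{0<|q|\leqslant\varepsilon\}$. Its $C^1$ norm on a bounded set is therefore $O(\varepsilon^2)$. By (3.1.2), the norm limit
$$\mathcal R_Q(\psi)=\lim_{\varepsilon\to0}\mathcal R(\kappa_\varepsilon Q\psi)\tag{3.2.2}$$
exists for all $\psi\in C_c^1(\mathbb C)$. If $\psi$ is supported in $D(0,\rho)$, then $\|\mathcal R_Q(\psi)\|\leqslant C_\rho\|\psi\|_{C^1}$. Take $\mathcal D$ from Lemma 3.2.1 and define
$$\Psi(\varphi)=\pi^{-1}\mathcal R_Q(\mathcal D\bar\partial\varphi),\qquad\varphi\in C_c^\infty(\mathbb C).\tag{3.2.3}$$
This is a distribution of finite order. Since $\mathcal D\bar\partial$ commutes with multiplication by $z$, Lemmas 3.1.1(i) and 3.2.1 give
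$$\Psi(\varphi)T-\Psi(z\varphi)=\pi^{-1}\Big(\int Q\,\mathcal D\bar\partial\varphi\,dA\Big)I=\pi^{-1}\Big(\int\bar\partial\varphi\,dA\Big)I=0.$$

Suppose that $\varphi$ is holomorphic near $\sigma(T)$. By Lemmas 3.1.1(ii) and 3.2.1,
$$\Psi(\varphi)=\frac1\pi\int Q\,\mathcal D\big(\bar\partial\varphi\,(T-z)^{-1}\big)dA=\frac1\pi\int\bar\partial\varphi\,(T-z)^{-1}dA=\varphi(T),$$
where the last equality is the Cauchy–Pompeiu form of the Riesz–Dunford calculus. Hence $\Psi$ is supported in $\sigma(T)$, extends to $C^\infty(\mathbb C)$ and satisfies (3.2.1).

(i) Multiplication by smooth functions defines a continuous unital homomorphism from $C^\infty(\mathbb C)$ to $\boldsymbol B(\mathcal W)$. So multiplication by $z$ on $\mathcal W$ is a generalized scalar operator $M_z$ with $\sigma(M_z)\subseteq\sigma(T)$. Put $Jh=\Psi(\cdot)h$. The Fourier transform of $Jh$ at $\xi$ has norm at most $C(1+|\xi|)^m\|h\|$, so $J:\mathcal H\to\mathcal W$ is bounded. If $\chi\in C_c^\infty(\mathbb C)$ equals $1$ near $\sigma(T)$, then $h=(Jh)(\chi)$, so $J$ is bounded below. Finally, $JT=M_zJ$ by (3.2.1).

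(ii) A distribution of order $m$ supported at $\lambda$ annihilates $(z-\lambda)^{m+1}$. By (3.2.1), $(T-\lambda)^{m+1}=0$. ∎

## 4. Spectral structure

### 4.1. Point evaluations

In this subsection we locate the points at which defects can be nonzero. Let $\gamma$ denote analytic capacity. We need two known results. The first is Tolsa's weak type inequality, which combines [22] with [23, Proposition 4.16]. The second is a rescaled form of [2, Lemma B]. Both are also recorded in [24, Lemmas 1 and 4].

**Theorem 4.1.1.** *There are absolute constants $c_0,c_1,\varepsilon_0>0$ with the following properties:*

(i) *if $\nu$ is a compactly supported complex measure, $t>0$, and $L$ is a compact set on which $\mathcal C\nu$ converges absolutely and $|\mathcal C\nu|>t$, then $\gamma(L)\leqslant c_0\|\nu\|/t$,*

(ii) *if $L\subseteq\overline{D(b,r)}$ is compact and $\gamma(L)<\varepsilon_0r$, then*
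$$|p(b)|\leqslant c_1r^{-2}\int_{D(b,r)\setminus L}|p|\,dA,\qquad p\in\mathbb C[z].$$

**Lemma 4.1.2.** *Let $f\in\mathscr C(U)$. For almost every $a\in U$ with $f(a)\ne0$, there are $r,C>0$ such that $\overline{D(a,2r)}\subseteq U$ and*
$$\sup_{D(a,r)}|p|\leqslant C\int_{D(a,2r)}|pf|\,dA,\qquad p\in\mathbb C[z].$$

*Proof.* The assertion is local. Using a cutoff function, we may assume that $f=\mathcal C\nu$ on the set $\varGamma$ where this integral converges absolutely. The complement of $\varGamma$ has area zero.

Fix $a\in\varGamma\cap U$ with $\beta:=|f(a)|/2>0$. The measure $\nu_a=(w-a)^{-1}\nu$ is finite and has no atom at $a$. For $z\in\varGamma\setminus\{a\}$, the integral $\mathcal C\nu_a(z)$ converges absolutely and
$$f(z)-f(a)=(z-a)\,\mathcal C\nu_a(z).$$
Write $\nu_a=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu_a$ to a disc centered at $a$, chosen so small that $4c_0\|\nu'\|<\varepsilon_0\beta$. Since $\mathcal C\nu''$ is bounded near $a$, we can choose $r>0$ so that $\overline{D(a,2r)}\subseteq U$ and $2r|\mathcal C\nu''|\leqslant\beta/2$ on $D(a,2r)$.

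Let $\varSigma=\{z\in\varGamma\cap D(a,2r):|f(z)|<\beta\}$. For $z\in\varSigma$,
$$\beta<|f(z)-f(a)|\leqslant2r|\mathcal C\nu'(z)|+\beta/2,$$
so $|\mathcal C\nu'(z)|>\beta/(4r)$. By Theorem 4.1.1(i), every compact $L\subseteq\varSigma$ has $\gamma(L)<\varepsilon_0r$. For $b\in D(a,r)$, apply Theorem 4.1.1(ii) to $L\cap\overline{D(b,r)}$ and let $L$ exhaust $\varSigma$ in area. This gives
$$|p(b)|\leqslant\frac{c_1}{r^2}\int_{D(a,2r)\setminus\varSigma}|p|\,dA\leqslant\frac{c_1}{r^2\beta}\int_{D(a,2r)}|pf|\,dA.\qquad∎$$

For $e\in\mathcal H$, let $\Omega_e$ be the open set of all $a\in\mathbb C$ for which there are $r,C>0$ such that
$$\sup_{D(a,r)}|p|\leqslant C\|p(T)e\|,\qquad p\in\mathbb C[z].\tag{4.1.1}$$

**Proposition 4.1.3.** *If $\eta$ is a defect and $e\in\mathcal H$, then $\eta(e)=0$ a.e. on $U\setminus\Omega_e$.*

*Proof.* By Lemma 3.1.2, $p\,\eta(e)=\eta(p(T)e)$. Hence $\int_F|p\,\eta(e)|\,dA\leqslant C_F\|p(T)e\|$ for every compact $F\subseteq U$. Now apply Lemma 4.1.2 to $f=\eta(e)$. ∎

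Suppose that $e$ is cyclic. Then $p(T)e\mapsto p|_{\Omega_e}$ extends by continuity to a map $h\mapsto\tilde h$ from $\mathcal H$ into the holomorphic functions on $\Omega_e$, and $\widetilde{Th}=z\tilde h$. For $\lambda\in\Omega_e$ we have $\tilde h(\lambda)=\langle h,k_\lambda\rangle$, where
$$k_\lambda\ne0,\qquad T^*k_\lambda=\bar\lambda k_\lambda.\tag{4.1.2}$$
Let $\mathcal H_e$ denote the invariant subspace $\{h\in\mathcal H:\tilde h=0\}$.

### 4.2. Flat subspaces

We single out the subspaces on which $\mathcal R$ behaves like a genuine resolvent.

**Definition 4.2.1.** An invariant subspace $\mathcal M$ of $T$ is *flat* if all defects vanish on $\mathcal M$ and $\mathcal R(\varphi)\mathcal M\subseteq\mathcal M$ for all $\varphi\in C_c^1(U)$.

**Proposition 4.2.2.** *If $e$ is a cyclic vector of $T$, then $\mathcal H_e$ is flat.*

*Proof.* Let $h\in\mathcal H_e$ and choose polynomials $p_n$ with $p_n(T)e\to h$. For any defect $\eta$, we have $p_n\eta(e)\to\eta(h)$ in $L^1_{\rm loc}(U)$. On $\Omega_e$ the polynomials $p_n$ tend to $\tilde h=0$ locally uniformly. On $U\setminus\Omega_e$ the function $\eta(e)$ vanishes a.e. by Proposition 4.1.3. Thus $\eta(h)=0$.

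Now let $\lambda\in\Omega_e$ and take $y=k_\lambda$ in (3.1.3). By (4.1.2), $(\lambda-z)\,r_{h,k_\lambda}=0$, so $r_{h,k_\lambda}=0$ a.e. Hence $\mathcal R(\varphi)h\perp k_\lambda$ for all $\lambda\in\Omega_e$, that is, $\mathcal R(\varphi)h\in\mathcal H_e$. ∎

**Theorem 4.2.3.** *Let $\mathcal M$ be a flat subspace. Then $T|_{\mathcal M}$ has a spectral function $P$ on $U$ such that $XP(\varDelta)h=E(\varDelta)Xh$ for $h\in\mathcal M$. Moreover, if $T$ is generically subnormal, then $T|_{\mathcal M}$ is decomposable.*

*Proof.* Throughout the proof, $h\in\mathcal M$. The vanishing of the defects of the first kind means that
$$T\mathcal R(\varphi)h=\mathcal R(z\varphi)h+\Big(\int\varphi\,dA\Big)h,\qquad\varphi\in C_c^1(U).\tag{4.2.1}$$
Define $\Phi(\varphi)=\pi^{-1}\mathcal R(\bar\partial\varphi)|_{\mathcal M}\in\boldsymbol B(\mathcal M)$ for $\varphi\in C_c^\infty(U)$. By Lemma 3.1.1(i), (4.2.1), the vanishing of the defects of the second kind and (1.4.1),
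$$T\Phi(\varphi)h=\Phi(z\varphi)h=\Phi(\varphi)Th,\qquad X\Phi(\varphi)h=\varphi(N)Xh.\tag{4.2.2}$$

*Step 1.* We claim that for each compact $F\subseteq U$ there is $Y_F\in\boldsymbol B(\mathcal K,\mathcal H)$ such that
$$\Phi(\varphi)h=Y_F\,\varphi(N)Xh\quad\text{whenever }\operatorname{supp}\varphi\subseteq F.\tag{4.2.3}$$
Fix $a\in U$ and put $A_0=G(a)^{-1}(T-a)^*$ and $A_1=G(a)^{-1}X^*$. Then $A_0(T-a)+A_1X=I$. Applying this identity repeatedly and using (4.2.2), we get
$$\Phi(\varphi)h=A_0^n\,\Phi\big((z-a)^n\varphi\big)h+\sum_{k<n}A_0^kA_1(N-a)^k\varphi(N)Xh.$$
Choose $r>0$ with $r\|A_0\|<1$ and $D_a:=D(a,r)\subseteq U$. If $\varphi\in C_c^\infty(D_a)$, then $\|\Phi((z-a)^n\varphi)\|=O(nr^n)$ by (3.1.2). Letting $n\to\infty$ gives
$$\Phi(\varphi)h=Y_a\varphi(N)Xh,\qquad Y_a=\sum_{k\geqslant0}A_0^kA_1(N-a)^kE(D_a).$$
Take finitely many functions $\chi_i\in C_c^\infty(D_{a_i})$ whose sum is $1$ on $F$. Then $Y_F=\sum_iY_{a_i}\chi_i(N)$ satisfies (4.2.3).

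*Step 2.* Let $\varDelta$ be a Borel set with compact closure in $U$, and let $F\subseteq U$ be a compact neighborhood of $\overline\varDelta$. Define $P(\varDelta)h=Y_FE(\varDelta)Xh$. Given $h$, choose smooth functions $\varphi_n$ supported in $F$ that converge to the characteristic function of $\varDelta$ in $L^2(\langle E(\cdot)Xh,Xh\rangle)$. By (4.2.3),
$$P(\varDelta)h=\lim_n\Phi(\varphi_n)h,\qquad P(\varDelta)Th=\lim_n\Phi(\varphi_n)Th.$$
Thus $P(\varDelta)$ does not depend on $F$ and maps $\mathcal M$ into $\mathcal M$. By (4.2.2), it commutes with $T|_{\mathcal M}$ and satisfies $XP(\varDelta)h=E(\varDelta)Xh$. Condition (a) of Definition 1.4.1 now follows from the defining formula.

If $h=P(\varDelta)h$, then $h=Y_FXh$. So $X$ maps $P(\varDelta)\mathcal M$ isomorphically onto a closed subspace $\mathcal L$ of $E(\varDelta)\mathcal K$. Since $\varphi(N)XP(\varDelta)h=XP(\varDelta)\Phi(\varphi)h$, the space $\mathcal L$ is invariant under $\varphi(N)$ for all $\varphi\in C_c^\infty(U)$. Taking $\varphi$ equal to $z$ or $\bar z$ near $\overline\varDelta$ shows that $\mathcal L$ reduces $N$. This proves (b).

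*Step 3.* Suppose that $P(\varDelta)h=0$ and $D(a,r)\subseteq\varDelta$. Then $E(\varDelta)Xh=0$, so $\Phi(\varphi)h=0$ for all $\varphi\in C_c^\infty(D(a,r))$ by (4.2.3). By Weyl's lemma, each $r_{h,y}$ is holomorphic on $D(a,r)$. Let $\psi\in C_c^\infty(D(a,r))$ be radial about $a$ with $\int\psi\,dA=1$. The mean value property gives $\mathcal R((z-a)\psi)h=0$. By Lemma 3.1.1(i) and (4.2.1),
$$\mathcal R(\psi)(T-a)h=h=(T-a)\mathcal R(\psi)h.$$
The first equality shows that $T-a$ is injective on $\ker P(\varDelta)$. The second gives $h=(T-a)(I-P(\varDelta))\mathcal R(\psi)h$, so $T-a$ maps $\ker P(\varDelta)$ onto itself. This proves (c).

*Step 4.* Assume that $T$ is generically subnormal. By (3.2.2) and (3.2.3), each $\Psi(\varphi)$ leaves $\mathcal M$ invariant. Passing to the limit in (4.2.1) and using Lemma 3.2.1, we obtain
$$T\Psi(\varphi)h-\Psi(z\varphi)h=\pi^{-1}\Big(\int Q\,\mathcal D\bar\partial\varphi\,dA\Big)h=0,\qquad\varphi\in C_c^\infty(\mathbb C).$$
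Given an open cover $\{V_1,V_2\}$ of $\mathbb C$, choose $\varphi_j\in C_c^\infty(V_j)$ with $\varphi_1+\varphi_2=1$ near $\sigma(T)$. Then $h=\Psi(\varphi_1)h+\Psi(\varphi_2)h$. The function $f_j(\lambda)=\Psi(\varphi_j/(z-\lambda))h$ is holomorphic off $\overline{V_j}$, takes values in $\mathcal M$, and satisfies $(T-\lambda)f_j(\lambda)=\Psi(\varphi_j)h$. Hence $T|_{\mathcal M}$ has property $(\delta)$. It has property $(\beta)$ by Theorem 3.2.2 and (L1), so it is decomposable by (L2). ∎

### 4.3. Cyclic operators

We first describe $\Omega_e$ without reference to $e$. Results of this type are known for operators with property $(\beta)$ [18]. We include a short proof.

**Lemma 4.3.1.** *If $T$ is generically subnormal and $e$ is cyclic, then $\Omega_e=\sigma(T)\setminus\sigma_{\rm ap}(T)$. Moreover, $(T-\lambda)\mathcal H=\{k_\lambda\}^\perp$ for $\lambda\in\Omega_e$.*

*Proof.* Let $a\in\sigma(T)\setminus\sigma_{\rm ap}(T)$. The range of $T-a$ is a proper closed invariant subspace, so it does not contain $e$. By cyclicity, the map $(h,t)\mapsto(T-z)h+te$ is an isomorphism of $\mathcal H\oplus\mathbb C$ onto $\mathcal H$ for $z=a$. It remains so for $z$ near $a$, with uniformly bounded inverses. Since $p(T)e-p(z)e\in(T-z)\mathcal H$, we obtain (4.1.1).

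Conversely, assume (4.1.1). Let $\chi\in C_c^\infty(D(a,r/4))$ equal $1$ near $a$. For $h=p(T)e$, (3.2.1) gives
$$h=\Psi(\chi p)e+\Psi\Big(\frac{1-\chi}{z-a}\Big)(T-a)h.$$
By the Cauchy estimates and (4.1.1),
$$\|\chi p\|_{C^m}\leqslant C\sup_{|z-a|=r/2}|(z-a)p(z)|\leqslant C\|(T-a)h\|.$$
Hence $T-a$ is bounded below. Its range is orthogonal to $k_a$ and, by cyclicity, has codimension at most one. This completes the proof. ∎

**Theorem 4.3.2.** *Let $T$ be cyclic and generically subnormal, with $q$ as in (2.1.1). Put $\Omega=\sigma(T)\setminus\sigma_{\rm ap}(T)$ and $\mathcal H_0=\bigcap_{\lambda\in\Omega}(T-\lambda)\mathcal H$. Then:*

(i) *$T|_{\mathcal H_0}$ is decomposable and has a spectral function on $\{q\ne0\}$,*

(ii) *the compression of $T$ to $\mathcal H_0^\perp$ is unitarily equivalent to multiplication by $z$ on a reproducing kernel Hilbert space of holomorphic functions on $\Omega$ in which the polynomials are dense.*

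*Moreover, $T$ is decomposable if and only if $\Omega=\emptyset$.*

*Proof.* Let $e$ be cyclic. By Lemma 4.3.1, $\Omega=\Omega_e$ and $\mathcal H_0=\mathcal H_e$. Hence (i) follows from Proposition 4.2.2 and Theorem 4.2.3. The map $h\mapsto\tilde h$ has kernel $\mathcal H_0$ and intertwines $T$ with multiplication by $z$. Transferring the norm of $\mathcal H_0^\perp$ to its range gives (ii). The last assertion follows from (i) and (L3). ∎

**Remark 4.3.3.** If $T$ is subnormal, we can take for $X$ the inclusion into the space of a normal extension. Then $U=\mathbb C$ and $P(\varDelta)=E(\varDelta)|_{\mathcal H_0}$, so $T|_{\mathcal H_0}$ is normal. In this case Theorem 4.3.2 is Thomson's result that a cyclic subnormal operator is the orthogonal sum of a normal operator and multiplication by $z$ on a space of holomorphic functions. ◇

## 5. Invariant subspaces and related matters

### 5.1. Invariant subspaces

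A noncyclic or scalar operator on a space of dimension greater than one has nontrivial invariant subspaces. It therefore suffices to find hyperinvariant subspaces for cyclic nonscalar operators. If $T$ is such an operator, with cyclic vector $e$, and $a\in\Omega_e$, then (4.1.2) shows that $\overline{(T-a)\mathcal H}$ is a nontrivial hyperinvariant subspace. In the next two proofs we may thus assume that $T$ is cyclic and nonscalar and that $\Omega_e=\emptyset$.

*Proof of Theorem 1.1.3.* By Proposition 4.2.2, the space $\mathcal H=\mathcal H_e$ is flat. By Theorem 4.2.3, $T$ has a spectral function $P$ on $U$. The hypothesis says that $\lambda\in U\cap\sigma(T)$. Choose closed discs $\varDelta',\varDelta\subseteq U$ centered at $\lambda$, with $\varDelta'$ of smaller radius. By Definition 1.4.1(c), $P(\varDelta')\ne0$.

If $P(\varDelta)=I$, then $T$ is similar to a nonscalar normal operator, and Fuglede's theorem provides a nontrivial hyperinvariant subspace. Suppose that $P(\varDelta)\ne I$, and let $S$ commute with $T$. The operator $(I-P(\varDelta))S$ intertwines the parts of $T$ on $P(\varDelta')\mathcal H$ and on $\ker P(\varDelta)$. These parts have disjoint spectra, so $(I-P(\varDelta))SP(\varDelta')=0$. The closed span of all the spaces $SP(\varDelta')\mathcal H$ is therefore a nonzero hyperinvariant subspace contained in $P(\varDelta)\mathcal H\ne\mathcal H$. ∎

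**Theorem 5.1.1.** *Let $T\in\boldsymbol B(\mathcal H)$ be generically subnormal, where $\dim\mathcal H>1$. Then $T$ has a nontrivial invariant subspace. Moreover, if $T$ is cyclic and not scalar, then it has a nontrivial hyperinvariant subspace. In particular, this holds whenever $p(T)$ is definitizable for some nonconstant $p\in\mathbb C[z]$.*

*Proof.* Since $\Omega_e=\emptyset$, Lemma 4.3.1 and Theorem 4.3.2 show that $T$ is decomposable. If $\sigma(T)$ is not a singleton, apply (L3). If $\sigma(T)=\{\lambda\}$, then $T-\lambda$ is a nonzero nilpotent by Theorem 3.2.2(ii), and its kernel is a nontrivial hyperinvariant subspace. The last assertion follows from Propositions 2.1.3 and 2.2.2. ∎

*Proof of Theorem 1.1.2.* By Example 2.2.1(a) and Proposition 2.1.3, $T$ is generically subnormal with $q=(1-z\bar z)^2$. Apply Theorems 3.2.2, 4.3.2 and 5.1.1. ∎

### 5.2. Noncyclic operators and small spectra

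Without cyclicity, Theorem 4.3.2 takes the form of an alternative. For a compact set $K\subseteq\mathbb C$, let $R(K)$ be the closure in $C(K)$ of the rational functions with poles off $K$.

**Corollary 5.2.1.** *Let $T$ be generically subnormal. Then at least one of the following holds:*

(i) *$T$ is decomposable and has a spectral function on $\{q\neq0\}$,*

(ii) *$T$ has a cyclic part $S$ such that, for all $\lambda$ in some open disc, $S-\lambda$ is bounded below and has range of codimension one.*

*Moreover, (i) holds if $R(\sigma(T))=C(\sigma(T))$, and in particular if $\sigma(T)$ has area zero.*

*Proof.* If (ii) fails, then Lemma 4.3.1, applied to the cyclic parts of $T$, shows that $\Omega_e=\emptyset$ for every $e\in\mathcal H$. By Proposition 4.1.3, $\mathcal H$ is flat, and Theorem 4.2.3 gives (i).

Suppose that $R(\sigma(T))=C(\sigma(T))$. Let $\eta$ be a defect, $h\in\mathcal H$ and $\varphi\in C_c^\infty(U)$. By Lemma 3.1.2, $\varphi\eta(h)=\mathcal C\nu$ a.e., where $\nu$ is supported in $\sigma(T)$ and $\mathcal C\nu=0$ off $\sigma(T)$. Thus $\nu$ annihilates $R(\sigma(T))$, so $\nu=0$. Again $\mathcal H$ is flat. The case of area zero is covered by the Hartogs–Rosenthal theorem. ∎

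After [12, Corollary 3.4.8], Jabłoński, Jung and Stochel ask whether $I+W$ can be CPD for an operator $W$ that is quasinilpotent but not nilpotent. The answer is negative.

**Corollary 5.2.2.** *If $W\in\boldsymbol B(\mathcal H)$ is quasinilpotent, then $I+W$ is CPD if and only if $W^2=0$.*

*Proof.* Suppose that $I+W$ is CPD. By Theorem 3.2.2(ii), $W$ is nilpotent. By [12, Proposition 3.1.9], a CPD operator $T$ of spectral radius at most one satisfies $\|T^n\|=O(n)$. Since $(I+W)^n=\sum_k\binom nkW^k$, this forces $W^2=0$. Conversely, if $W^2=0$, then $\|(I+W)^nh\|^2=\|h\|^2+2n\operatorname{Re}\langle Wh,h\rangle+n^2\|Wh\|^2$, which is a CPD sequence. ∎
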